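\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathsf k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\T}{\langle T\rangle}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\Po}{P}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}
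\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cone}{cone}

\title[Rings defined by $n+1$ general forms]{Rings defined by $n+1$ general forms in $n$ variables: Poincar\'e series, rate and socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be defined by $n+1$ general forms of arbitrary degrees in $n\ge4$ variables, over an infinite field of arbitrary characteristic. We prove that all finitely generated graded $R$-modules have rational Poincar\'e series with a common denominator. We compute the rate of $R$ and determine exactly when $R$ is level. The Poincar\'e series of the residue field is given in closed form under a parity condition, and whenever one of the forms is a quadric. We obtain related results for the linked Gorenstein ring. This extends a theorem of Diethorn et al.\ on quadrics in characteristic zero or greater than $n$. As an application, we find the minimal free resolution of five general forms of the same odd degree in four variables.
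\end{abstract}
\maketitle

\section{Introduction}

Modules over a complete intersection have rational Poincar\'e series, but modules over other Artinian algebras need not. If equations are chosen at random in $Q=\kk[x_1,\dots,x_n]$, the first rings that are not complete intersections are those defined by $n+1$ forms. In characteristic zero their Hilbert functions follow from the theorem of Stanley \cite{St} and Watanabe \cite{Wa}. Their resolutions over $Q$ are known under a parity condition and are open in general; see \cite{MM,MMN,PR}.

Diethorn, G\"unt\"urk\"un, Hardesty, Mete, \c Sega, Sobieska and Veliche \cite{D+} treated infinite resolutions over such a ring when all the forms are quadrics and the characteristic is zero or greater than $n$. They proved rationality, computed the Poincar\'e series of $\kk$ and the rate, and showed that the ring is level. They proved similar results for a linked Gorenstein ring. Dannetun \cite{Da} then proved levelness in characteristic zero when at least one form is a quadric. Limbu, \c Sega and Vraciu \cite{LSV} gave bounds on the rate and computed it for certain rings defined by general forms.

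In this paper there is no restriction on the degrees or on the characteristic. Let $f_1,\dots,f_{n+1}$ be forms of degrees $2\le d_1\le\dots\le d_{n+1}=d$, and put
\[
e=\sum_{i=1}^n(d_i-1)-d,\qquad \ell=\lfloor e/2\rfloor .
\]
We assume $e\ge0$, since otherwise general forms define a complete intersection. For quadrics $e=n-2$, and $\ell$ is the integer used in \cite{D+}.

\begin{main}
Let $\kk$ be an infinite field, let $n\ge4$, and let $f_1,\dots,f_{n+1}$ be general.
\begin{enumerate}[\rm(A)]
\item The ring $R=Q/(f_1,\dots,f_{n+1})$ has the following properties.
\begin{enumerate}[\rm(1)]
\item All finitely generated graded $R$-modules have rational Poincar\'e series, with a common denominator. If $e$ is even or $d_1=2$, then $\Po^R_\kk(t,u)$ is given by the closed formula \eqref{e:formula}.
\item $\rate(R)=\max\{d-1,\ (d+\ell)/2\}$.
\item $R$ is level, with socle in degree $d+\lceil e/2\rceil-1$, except when $e=1$ and $d_1\ge3$. In that case it is not level.
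\end{enumerate}
\item Let $e\ge2$. The Gorenstein ring $A=Q/G$, where $G=(f_1,\dots,f_n):f_{n+1}$, has the following properties.
\begin{enumerate}[\rm(1)]
\item If $e$ is even, or $d_1=2$, or $2(d_n-1)\le\ell$, then some complete intersection maps onto $A$ by a Golod homomorphism. All finitely generated graded $A$-modules then have rational Poincar\'e series, with a common denominator.
\item $\rate(A)=\ell$ when $\ell\ge2$. In particular, this rate is minimal.
\item $G$ is generated in degrees at most $\ell+1$.
\end{enumerate}
\item If all $f_i$ are quadrics, then every conclusion of \cite[Main Theorem]{D+} holds, whatever the characteristic of $\kk$.
\end{enumerate}
\end{main}

Part (A.1) is proved in Theorems \ref{t:R} and \ref{t:formula}, and (B.1) in Theorem \ref{t:A}. Parts (A.2) and (B.2) form Theorem \ref{t:rate}. Parts (A.3) and (B.3) are Theorem \ref{t:level} and Corollary \ref{c:gens}, and (C) is Corollary \ref{c:quadrics}. Rationality over $R$ needs only that $f_{n+1}$ have maximal rank modulo the other forms; for quadrics, this confirms part of an expectation in \cite[Remark 5.3]{D+}.

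Some special cases were known. Rationality holds for all rings of embedding codepth at most $3$ \cite{AKM}, and for almost complete intersections of codimension $4$ in characteristic different from $2$ \cite{KP}. Levelness for even $e$ follows from the known resolutions; see \cite{Da}. When all $d_i$ are large compared to $e$, the ring $A$ is a general compressed algebra. In that case (B.2) and (B.3) are due to Boij, De Negri, De Stefani and Rossi \cite{BDDR}, and (B.1) is due to Rossi and \c Sega \cite{RS}.

There are three ingredients. First, we construct complete intersections with the Strong Lefschetz Property in every characteristic. Second, to prove levelness we take $f_{n+1}$ to be a binary form in two Lefschetz elements. At most one unwanted socle element can then exist, and a comparison of Toeplitz determinants rules it out. Third, in place of the regularity bounds of \cite{D+}, we construct trivial Massey operations on the Tate complex of all $n+1$ forms. Thus $R$ is a generalized Golod ring in the sense of Avramov \cite{Av94}. The criterion we use is in the Appendix.

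Some questions remain open. For $e$ odd and $d_1\ge3$ we have no general closed formula for $\Po^R_\kk$. By Remark \ref{r:odd}, such a formula would determine Betti numbers over $Q$ that are unknown. We find these numbers for five forms of equal degree in four variables (Corollary \ref{c:four}), confirming \cite[Conjecture 5.8]{MM} in that case. We do not settle that conjecture for quadrics in an odd number of variables, nor rationality over $A$ outside the cases in (B.1).

\section{Preliminaries}

In this section we fix notation and locate the homology of the Tate complexes of $R$ and $A$. We write $\m$ for the maximal homogeneous ideal of the ring at hand, and $\Po^S_M(t,u)=\sum\dim\Tor^S_i(M,\kk)_j\,t^iu^j$. The rate of $S$ is the supremum of $(j-1)/(i-1)$ over all $i\ge2$ and $j$ with $\Tor_i^S(\kk,\kk)_j\ne0$.

\begin{setting}\label{set}
Let $\kk$ be infinite and $n\ge2$. Let $d_i,d,e,\ell$ be as above, and put
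\[
w_i=d_i-1,\qquad p=w_1+\dots+w_n=d+e,\qquad s=d+\lceil e/2\rceil-1 .
\]
For a set $I$ of indices, put $w_I=\sum_{i\in I}w_i$ and $d_I=\sum_{i\in I}d_i$. Assume that $J=(f_1,\dots,f_n)$ is a complete intersection, so that $P=Q/J$ has socle degree $p$. Assume also that $f_{n+1}$ has \emph{maximal rank}: the map $f_{n+1}\colon P_j\to P_{j+d}$ is injective for $2j\le e$ and surjective for $2j\ge e$.

Put $L=\ann_P(f_{n+1})=G/J$. Then $L_j=0$ for $j\le\ell$ and $R_j=0$ for $j>s$. The ring $A=P/L$ is Gorenstein of socle degree $e$, and there is an exact sequence
\begin{equation}\label{e:ses}
0\to A(-d)\to P\to R\to0 .
\end{equation}
Duality in $P$ identifies the socle of $R$ in degree $j$ with the dual of $(L/\m L)_{p-j}$.
\end{setting}

A property holds for \emph{general} forms if it holds on a nonempty open subset of $\prod_iQ_{d_i}$. Setting \ref{set} defines an open subset on which the Hilbert functions of $R$ and $A$ are constant. On it, their graded Betti numbers over $Q$ and over $Q/(f_1)$ are upper semicontinuous.

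\begin{chunk}\label{tate} \textbf{Tate complexes.}
We consider an Artinian ring $S$, an integer $\theta$, and forms $f_1,\dots,f_r$ of nondecreasing degrees $d_i=w_i+1$, in one of two situations.
\begin{itemize}
\item[(R)] $S=R$, the forms are $f_1,\dots,f_{n+1}$, and $\theta=d+\ell-1$. Thus $\theta=s$ for $e$ even and $\theta=s-1$ for $e$ odd.
\item[(A)] $S=A$ and $\theta=\ell\ge1$. The forms are a regular sequence of minimal generators of $G$ of degrees at most $\ell+1$, such that $P'=Q/(f_1,\dots,f_r)\to A$ is bijective in degrees at most $\ell$.
\end{itemize}
In both situations $w_i\le\theta$ for all $i$. Write $f_i=\sum_j a_{ij}x_j$ and $z_i=\sum_j a_{ij}X_j$. The Tate complex is the DG algebra
\[
\cA=S\langle X_1,\dots,X_n,\,T_1,\dots,T_r\mid \partial X_j=x_j,\ \partial T_i=z_i\rangle ,
\]
with exterior variables $X_j$ and divided power variables $T_i$; see \cite{Av98}.

Fix $q\in\{0,1\}$, where $q=1$ is allowed only if $d_1=2$. Put $Q'=Q/(f_1,\dots,f_q)$, and let $\cB\subseteq\cA$ be obtained by adjoining only the $X_j$ and $T_1,\dots,T_q$. Then $\HH(\cB)=\Tor^{Q'}(S,\kk)$. Let $\Lambda$ be the exterior algebra on $E_{q+1},\dots,E_r$, where $E_i$ has bidegree $(1,d_i)$, and let $\n=(E_{q+1},\dots,E_r)$. Define $\phi\colon\Lambda\to\cB$ by $\phi(E_i)=z_i$.

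The \emph{weight} of an element of a bigraded DG $\Lambda$-module $N$ is its internal degree minus its homological degree. We use superscripts for weights, as in $N^{\ge\rho}$. The differential has weight $1$, and $E_i$ has weight $w_i$. In $\cB$, the weight is the degree of the coefficient in $S$.

Let $\Gamma$ be the divided power algebra on $T_{q+1},\dots,T_r$ and let $\chi_i=\partial/\partial T_i$. Put $N\T=N\otimes\Gamma$, with differential $\partial_N+\sum_i E_i\chi_i$. Thus $\cA=\cB\T$. The weight of an element of $N\T$ always refers to the factor $N$. Filtering by degree in $\Gamma$ shows that $\HH(N\T)$ is a subquotient of $\HH(N)\otimes\Gamma$. In particular, $N\mapsto N\T$ preserves quasi-isomorphisms.
\end{chunk}

\begin{chunk}\label{homotopy}
The complex $\Lambda\T$ resolves $\kk$. Define
\[
\sigma(E_IT^{(a)})=E_{I\setminus j}\,T^{(a+\mathbf e_j)}\quad\text{if $I\neq\emptyset$, $j=\min I$, and $a_i=0$ for all $i<j$,}
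\]
and let $\sigma$ vanish on the other monomials. Then $\partial\sigma+\sigma\partial$ is the identity in positive homological degrees, and $\sigma^2=0$. Since $\sigma$ removes a factor of least weight, every ideal $\fa=\Lambda^{\ge\rho}$ satisfies
\begin{equation}\label{e:stable}
\sigma(\n\fa\T)\subseteq\fa\T .
\end{equation}
\end{chunk}

\begin{lemma}\label{l:trunc}
Let $N$ be a bigraded DG $\Lambda$-module.
\begin{enumerate}[\rm(1)]
\item If $\HH(N)$ vanishes in weights below $\rho$, then every class in $\HH(N\T)$ has a representative in $N^{\ge\rho}\T$.
\item If $\HH(N)$ vanishes in weights above $\rho$, then there is an acyclic DG submodule $N'$ with $N^{>\rho}\subseteq N'\subseteq N^{\ge\rho}$. Hence every cycle in $N^{>\rho}\T$ bounds in $N^{\ge\rho}\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add to $N^{>\rho}$ a complement of the boundaries in $N^\rho$. The result is a DG submodule quasi-isomorphic to $N$. For (2), add instead a complement of the cycles in $N^\rho$.
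\end{proof}

For $R$, part (1) of the next lemma is a form of a known comparison with the Koszul complex; compare \cite{PR}.

\begin{lemma}\label{l:cone}
In the situations of \ref{tate} the following hold.
\begin{enumerate}[\rm(1)]
\item $\HH(\cone\phi)$ vanishes in weights below $\theta$. Thus $\Lambda\to\HH(\cB)$ is injective in weights at most $\theta$ and surjective in weights below $\theta$.
\item Every class in $\HH_{\ge1}(\cA)$ is represented by $y+\phi(\sigma\epsilon)$, where $y\in\cB^{\ge\theta}\T$, $\epsilon\in\Lambda^{>\theta}\T$ and $\partial y=-\phi(\epsilon)$. Every monomial $E_IT^{(a)}$ of $\epsilon$ has $|I|\ge2$, so that $w_{I\setminus\min I}\ge w_I/2$.
\item In situation {\rm(R)}, $\HH_2(\cA)\cong\HH_2(\cone\phi)\cong(L/\m L)(-d)$, and $\HH_i(\cone\phi)=0$ for $i<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=Q'\langle Y_i\mid\partial Y_i=f_i\rangle$ be the Koszul complex on $f_{q+1},\dots,f_r$. Let $F$ be the Tate resolution of $\kk$ over $Q'$, so that $\cB=S\otimes_{Q'}F$. The map $\Lambda\to K\otimes_{Q'} F$ given by $E_i\mapsto z_i-Y_i$ is a quasi-isomorphism, as one sees by composing it with $K\otimes F\to K\otimes\kk$. Its composite with $K\otimes F\to S\otimes F$ is $\phi$. Hence $\cone\phi\simeq\cone(K\to S)\otimes F$.

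In situation (R), the only higher homology of $K$ is $\HH_1(K)=L(-d)$. In situation (A), $K$ resolves $P'$. So $\HH_i(\cone\phi)$ is, respectively,
\[
\Tor^{Q'}_{i-2}(L(-d),\kk)\qquad\text{or}\qquad\Tor^{Q'}_{i-1}(\ker(P'\to A),\kk).
\]
Both $L$ and $\ker(P'\to A)$ vanish in degrees at most $\ell$. This proves (1).

Since $\Lambda\T$ resolves $\kk$, we have $\HH_i(\cA)\cong\HH_i((\cone\phi)\T)$ for $i\ge1$, and (3) follows. By Lemma \ref{l:trunc}(1), a class is represented by a pair $(y,\epsilon)$ as in (2), because $E_I$ has weight $w_I-1$ in the cone. As $\epsilon=\partial\sigma\epsilon$, this pair is homologous to $(y+\phi(\sigma\epsilon),0)$. Finally, $|I|\ge2$ because all $w_i\le\theta$.
\end{proof}

\section{Maximal rank in arbitrary characteristic}

In this section we show that general forms satisfy Setting \ref{set}. The construction follows the idea of building Lefschetz algebras by simple extensions, used by Harima and Watanabe \cite{HW} in characteristic zero.

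Let $N$ be an Artinian complete intersection of socle degree $p'$. Call $x\in N_1$ a \emph{Lefschetz element} if $x^{p'-2i}\colon N_i\to N_{p'-i}$ is bijective for all $i\le p'/2$. Let $U_i$ be the kernel of $x^{p'+1-2i}$ on $N_i$. As a $\kk[x]$-module,
\begin{equation}\label{e:prim}
N=\bigoplus_{0\le i\le p'/2}U_i\otimes\kk[x]/(x^{p'+1-2i}).
\end{equation}

\begin{lemma}\label{l:binary}
Let $N,N'$ have socle degrees $p',p''$ and Lefschetz elements $x,y$. Multiplication by a general binary form $g(x,y)$ of degree $\delta$ is injective on $(N\otimes N')_j$ when $2j+\delta\le p'+p''$. It maps $(N\otimes N')_j$ onto $(N\otimes N')_{j+\delta}$ when $2j+\delta\ge p'+p''$.
\end{lemma}
\begin{proof}
By \eqref{e:prim}, $N\otimes N'$ is a sum of shifted modules $B=\kk[x,y]/(x^a,y^b)$. Their Hilbert functions are unimodal and symmetric about $(p'+p'')/2$. So it suffices to find, for each $B$ and $j$, one form for which $B_j\to B_{j+\delta}$ is injective or surjective. The exponents of $x$ in the monomial bases of these two spaces form intervals. Their left endpoints differ by some $c$ with $0\le c\le\delta$. The monomial $x^cy^{\delta-c}$ aligns the left endpoints, so it works.
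\end{proof}

\begin{proposition}\label{p:slp}
Over an infinite field there are Artinian complete intersections of any prescribed degrees that have a Lefschetz element. Hence general forms satisfy Setting \ref{set}.
\end{proposition}
\begin{proof}
We induct on the number of variables, starting from $\kk[x]/(x^{d_1})$. Suppose $N$ has socle degree $p'$ and Lefschetz element $x$, and let $\delta$ be the next degree. Choose $g(x,y)$ of degree $\delta$ in which $y^\delta$ occurs, and which satisfies Lemma \ref{l:binary} for $N'=\kk[y]/(y^b)$ for all $1\le b\le p'+\delta-1$.

Then $\widetilde N=N[y]/(g)$ is a complete intersection of socle degree $p'+\delta-1$. Let $2j+b=p'+\delta-1$. Since $2(j+b-\delta)+\delta=p'+b-1$, the ring $\widetilde N/(y^b)=(N\otimes N')/(g)$ vanishes in degree $j+b$. So $y^b\colon\widetilde N_j\to\widetilde N_{j+b}$ is surjective, hence bijective, and $y$ is a Lefschetz element.

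For the last assertion, take $f_{n+1}$ to be a power of a Lefschetz element of $P$.
\end{proof}

\begin{chunk}\label{product}
Suppose that $n\ge3$, $e$ is odd and $d_1=2$. Choose $\bar R$ as in Setting \ref{set}, defined by forms of degrees $d_2,\dots,d_{n+1}$ in $\bar Q=\kk[x_2,\dots,x_n]$. Its invariant $e$ is the even number $2\ell$, so $\bar R$ vanishes in degrees above $d+\ell-1$. Take $f_1=x_1^2$. The ring $\bar R\otimes\kk[x_1]/(x_1^2)$ then satisfies Setting \ref{set}, because $P_j=\bar P_j\oplus x_1\bar P_{j-1}$.
\end{chunk}

\begin{lemma}\label{l:reg}
Suppose that $e$ is even and $q=0$, or that $n\geq3$, $e$ is odd, $d_1=2$, $q=1$ and the forms are general. Then $\Tor^{Q'}(R,\kk)$ is finite-dimensional and vanishes in weights above $\theta=d+\ell-1$.
\end{lemma}
\begin{proof}
In the first case $\theta=s$ and $\cB^{>s}=0$. For the ring in \ref{product}, flat base change gives $\Tor^{Q'}(R,\kk)=\Tor^{\bar Q}(\bar R,\kk)$. This vanishes in weights above $\theta$ and in homological degree $n$. Apply semicontinuity to the finitely many relevant bidegrees with homological degree at most $n$. The vanishing of $\Tor_n$ implies that of all higher $\Tor$.
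\end{proof}

\section{The socle of $R$}

In this section we decide when $R$ is level, and we deduce a bound on the degrees of the generators of $G$.

\begin{lemma}\label{l:socle}
In Setting \ref{set}, the ring $R$ is level with socle in degree $s$ if $e$ is even. If $e$ is odd, then $L$ is generated in degrees $\ell+1$ and $\ell+2$.
\end{lemma}
\begin{proof}
Take $q=0$. The socle of $R$ in degree $j$ is the weight $j$ part of $\HH_n(\cB)$. For $j<\theta$, Lemma \ref{l:cone}(1) shows that it is spanned by classes $\phi(E_I)$ with $|I|=n$ and $w_I=j$. There are none, since $w_I\ge p>\theta$. So the socle lies in degrees $\theta,\dots,s$.
\end{proof}

\begin{theorem}\label{t:level}
Let $n\ge4$ and let the forms be general. Then $R$ is level with socle in degree $s$, equivalently $L$ is generated in degree $\ell+1$, unless $e=1$ and $d_1\ge3$. In that case $R$ is not level.
\end{theorem}
\begin{proof}
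By Lemma \ref{l:socle} we may assume $e=2\ell+1$. By semicontinuity, one example suffices in each level case. If $d_1=2$, the ring in \ref{product} is level. If $e=1$ and $d_1\ge3$, then $A\cong\kk[x]/(x^2)$ and $J\subseteq\m^3$, so $L$ needs generators in degrees $1$ and $2$. From now on let $\ell\ge1$.

\smallskip
\emph{Step 1: the example.}
Use Proposition \ref{p:slp} to choose $N$ of degrees $d_n,d_{n-2},\dots$ and $N'$ of degrees $d_{n-1},d_{n-3},\dots$, with Lefschetz elements $x$ and $y$. Each has at least two variables. Their socle degrees satisfy $0\le p'-p''\le d-1$. Hence
\[
c_0:=p'-\ell=(p'-p''+d+1)/2\quad\text{satisfies}\quad2\le c_0\le d .
\]
Take $P=N\otimes N'$ and $f_{n+1}=g=\sum_{i=0}^dg_ix^iy^{d-i}$, with $g$ general. Setting \ref{set} holds by Lemma \ref{l:binary}. We must show that $\bar L=L_{\ell+2}/\m L_{\ell+1}$ is zero.

Put $g_i=0$ for $i\notin[0,d]$. Define $D(m,c)=\det(g_{c+i-j})_{1\le i,j\le m}$, with $D(0,c)=1$. Regard the $g_i$ as variables and give $g_i$ the degree $-i^2$. The term of a permutation $\pi$ has degree $-mc^2-\sum_i(i-\pi(i))^2$. Therefore
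\begin{equation}\label{e:initial}
\text{the top-degree part of $D(m,c)$ is $g_c^m$, for $0\le c\le d$.}
\end{equation}
We may thus assume that $D(m,c)\ne0$ for $0\le c\le d$ and $m\le\ell+3$.

\smallskip
\emph{Step 2: binary forms.}
For a binary form $H$, let $H_k$ be the coefficient of the monomial in which $x$ has exponent $k$. Let $m\ge0$ and $0\le c\le d+1$. The $m$ linear equations $(gW)_k=0$, for $c\le k<c+m$, on forms $W$ of degree $m$ are independent. Let $W=W_{m,c}$ be the solution given by the signed maximal minors. Then
\begin{equation}\label{e:cramer}
\begin{aligned}
W_0&=\pm D(m,c-1),&W_m&=\pm D(m,c),\\
(gW)_{c-1}&=\pm D(m+1,c-1),\qquad&(gW)_{c+m}&=\pm D(m+1,c).
\end{aligned}
\end{equation}
Let $\cV_{m,c}$ be the space of forms $H$ of degree $m+1$ with $(gH)_k=0$ for $c<k<c+m$.

Suppose $m\ge1$. Then $\dim\cV_{m,c}=3$, as its equations are among those defining $W_{m+1,c}$. Let $H\in\cV_{m,c}$, set $y=1$, and write
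\[
gW=C+x^{c+m}B,\qquad gH=C'+x^{c+m}B',\qquad \deg C<c,\quad\deg C'\le c .
\]
Then $WC'-HC=x^{c+m}(HB-WB')$, and the left side has degree at most $c+m$. So $HB-WB'$ is a constant $\mu(H)$. Reading it off from each side gives
\[
\mu(H)=H_0(gW)_{c+m}-W_0(gH)_{c+m}=W_m(gH)_c-H_{m+1}(gW)_{c-1}.
\]
The functional $\mu$ kills $xW$ and $yW$. By \eqref{e:cramer},
\begin{equation}\label{e:mu}
\begin{aligned}
\mu(W_{m+1,c+1})&=\pm D(m+1,c)^2,&\mu(y^2W_{m-1,c+1})&=\pm D(m,c)^2&&(c\le d),\\
\mu(W_{m+1,c-1})&=\pm D(m+1,c-1)^2,\ &\mu(x^2W_{m-1,c-1})&=\pm D(m,c-1)^2&&(c\ge1).
\end{aligned}
\end{equation}
Hence $\mu\neq0$, and $\ker\mu$ is spanned by $xW$ and $yW$.

Two small cases remain. For $m=0$, the space $\cV_{0,c}$ is spanned by $xW$ and $yW$. For $m=-1$ we have $\cV_{-1,c}=\kk$, and we let $\mu$ be the identity. The first column of \eqref{e:mu} then still holds.

\smallskip
\emph{Step 3: generators and relations of $\bar L$.}
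Let $U_i\subseteq N_i$ and $U'_j\subseteq N'_j$ be as in \eqref{e:prim}. As a $\kk[x,y]$-module, $P$ is the direct sum of the \emph{blocks}
\[
U_i\otimes U'_j\otimes\kk[x,y]/(x^{m+c},\,y^{m+d+1-c}),\qquad m=\ell+1-i-j,\quad c=c_0-i+j .
\]
The part of $L_{\ell+2}$ in block $(i,j)$ is $U_iU'_j\cV_{m,c}$. It is zero if $m<-1$. It is also zero if $c<0$ or $c>d+1$, because $g_0g_d\ne0$. When $m\ge0$ and $0\le c\le d+1$, we have $U_iU'_jW_{m,c}\subseteq L_{\ell+1}$.

For $\zeta\in U_iU'_j$, let $[\zeta]\in\bar L$ be the class of $\zeta H$, where $H\in\cV_{m,c}$ has $\mu(H)=1$. If $m=0$, put $[\zeta]=0$. By Step 2 these classes span $\bar L$.

Let $\lambda\in N_1$ and $\alpha\in U_i$. Since $x^{p'+1-2i}$ kills $\lambda\alpha$, we can write
\[
\lambda\alpha=\alpha^++x\alpha^0+x^2\alpha^-,\qquad\alpha^+\in U_{i+1},\quad\alpha^0\in U_i,\quad\alpha^-\in U_{i-1}.
\]
The elements $\alpha^+$ span $U_{i+1}$, because $N/(x)$ is generated in degree one. For $\beta\in U'_j$, multiplying $\alpha\beta W_{m,c}$ by $\lambda$ gives
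\begin{equation}\label{e:rel}
\alpha^+\beta\,W_{m,c}+\alpha^-\beta\,x^2W_{m,c}=0\quad\text{in }\bar L .
\end{equation}
There is a symmetric relation for linear forms of $N'$, with $y^2$ in place of $x^2$.

\smallskip
\emph{Step 4: $\bar L$ is spanned by $[1]$.}
Consider a block $(i,j)$ with $m\ge-1$, $m\neq0$ and $0\le c\le d+1$. If $i\ge1$ and $c\le d$, apply \eqref{e:rel} to block $(i-1,j)$. Since $\mu(W_{m+1,c+1})\ne0$, the image of block $(i,j)$ in $\bar L$ lies in that of block $(i-2,j)$, which is zero if $i=1$. Likewise, if $j\ge1$ and $c\ge1$, it lies in the image of block $(i,j-2)$.

One of these two cases applies unless $i=j=0$. Indeed, $c=d+1$ forces $j\ge1$, and $c=0$ forces $i\ge1$. The claim follows by induction on $i+j$.

\smallskip
\emph{Step 5: $[1]=0$.}
Write $c=c_0$. If $c=d$, then $H=y^{\ell+2}\in\cV_{\ell+1,d}$ is zero in $P$, while $\mu(H)=\pm D(\ell+1,d)g_d\ne0$. So $[1]=0$.

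Now let $2\le c\le d-1$. The bilinear form $x^{p'-2}\lambda_1\lambda_2$ on $N_1$ is nondegenerate. The space $U_1\ne0$ is the orthogonal complement of $x$, and $x^{p'}\neq0$. So there are $\lambda_1,\lambda_2\in U_1$ with
\[
\lambda_1\lambda_2\in\alpha+xU_1+x^2\quad\text{for some }\alpha\in U_2 .
\]
Choose $\beta\in U'_2$ in the same way. Apply \eqref{e:rel} and its symmetric version in the blocks $(1,0)$, $(0,1)$, $(1,2)$ and $(2,1)$. By \eqref{e:mu} we get
\begin{align*}
D(\ell,c-2)^2[\alpha]&=\pm D(\ell+1,c-1)^2[1],\\
D(\ell,c+1)^2[\beta]&=\pm D(\ell+1,c)^2[1],\\
D(\ell-2,c)^2[\alpha\beta]&=\pm D(\ell-1,c+1)^2[\beta],\\
D(\ell-2,c-1)^2[\alpha\beta]&=\pm D(\ell-1,c-2)^2[\alpha],
\end{align*}
where the last two relations require $\ell\ge2$.

If $\ell=1$, then block $(2,0)$ has $m=0$. So $[\alpha]=0$, and the first relation gives $[1]=0$. If $\ell\ge2$, elimination gives $\Phi_1^2[1]=\pm\Phi_2^2[1]$, where
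\begin{align*}
\Phi_1&=D(\ell+1,c-1)\,D(\ell,c+1)\,D(\ell-1,c-2)\,D(\ell-2,c),\\
\Phi_2&=D(\ell+1,c)\,D(\ell,c-2)\,D(\ell-1,c+1)\,D(\ell-2,c-1).
\end{align*}
By \eqref{e:initial}, the top-degree parts of $\Phi_1$ and $\Phi_2$ are different monomials. Thus $\Phi_1^4\ne\Phi_2^4$ for general $g$, and $[1]=0$.
\end{proof}

\begin{corollary}\label{c:gens}
If $n\ge4$, $e\ge2$ and the forms are general, then the largest degree of a minimal generator of $G$ is $\ell+1$.
\end{corollary}
\begin{proof}
Theorem \ref{t:level} gives a minimal generator of degree $\ell+1$. For the upper bound, one example suffices. Raise each $d_i>\ell+1$ with $i\le n$ to $\max\{d_i,e+2\}$, and raise $d$ so that $e$ is unchanged. The degrees remain nondecreasing. Let $G^+$ be the Gorenstein ideal of general forms of the new degrees. It contains $\m^{e+1}$, so it has no minimal generators of degree $e+2$ or more. By Theorem \ref{t:level}, it is generated in degrees at most $\ell+1$.

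Keep the forms among the first $n$ that have degree at most $\ell+1$. Complete them to a regular sequence $J\subseteq G^+$ of the original degrees. Since $Q/J$ and $Q/G^+$ are Gorenstein, $G^+=J:f$ for a form $f$ of degree $p-e=d$. As $G^+$ and $J$ agree in degrees at most $\ell$, multiplication by $f$ is injective in these degrees. By duality $f$ has maximal rank.
\end{proof}

\section{Poincar\'e series}

In this section $n\ge4$. We verify the criterion of Proposition \ref{p:golod} for $R$ and $A$, and we compute the resulting denominators. Put $\pi_i=1-t^2u^{d_i}$, and let $\hh(t,u)$ be the bigraded Hilbert series of $\HH(\cA)$.

\begin{theorem}\label{t:R}
In Setting \ref{set} with $n\ge4$, the Tate complex of $R$ satisfies the hypothesis of Proposition \ref{p:golod}. Hence
\begin{equation}\label{e:golodR}
\Po^R_\kk(t,u)=\frac{(1+tu)^n}{\pi_1\cdots\pi_{n+1}\,\bigl(1-t(\hh-1)\bigr)},
\end{equation}
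and this denominator is a polynomial that serves for all finitely generated graded $R$-modules.
\end{theorem}
\begin{proof}
Take $q=0$ and put $\fc=\cB^{>s/2}\T$. The product of $\fc$ with any element of weight at least $s/2$ is zero. Represent classes by $y+\phi(\sigma\epsilon)$ as in Lemma \ref{l:cone}(2). If $e$ is even, then $\theta=s$ and these representatives lie in $\fc$. So $\fb=\fc$ works.

Let $e$ be odd. Then $w_1+\dots+w_{n+1}=2s$, so $s\ge3$. Hence $\theta=s-1>s/2$ and $y\in\fc$. Let $U$ be the span of the $E_i$ with $w_i=s/2$. Since $n+1\ge5$, we have $\dim U\le3$. Let $\epsilon_0$ be the component of $\epsilon$ in $\bigwedge^2U\otimes\Gamma$. Every other monomial $E_IT^{(a)}$ of $\epsilon$ has $w_{I\setminus\min I}>s/2$. So the representative lies in $\phi(\sigma\epsilon_0)+\fc$.

If $\dim U\le1$, take $\fb=\fc$. If $U$ has basis $E_j,E_k$ with $j<k$, take $\fb=z_k\Gamma+\fc$. In both cases $\fb^2=0$.

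Suppose $\dim U=3$. Then $s\ge4$, the space $U$ has basis $E_{n-1},E_n,E_{n+1}$, and all other $w_i$ are less than $s/2$. Let $Z$ be the kernel of $\bigwedge^2U\to\HH_2(\cB)$. We claim that $\epsilon_0\in Z\otimes\Gamma$.

Let $y_k$ be the component of $y$ in $\cB_k^{s-1}\otimes\Gamma$. In weight $s$, the equation $\partial y=-\phi(\epsilon)$ gives
\[
\partial_{\cB}y_1=0,\qquad\partial_{\cB}y_3+\sum_{w_i=1}z_i\chi_iy_1=-\phi(\epsilon_0).
\]
No $w_i$ equals $s-1$, so $\HH_1(\cB)$ vanishes in weight $s-1$. Thus $y_1$ is a $\partial_{\cB}$-boundary, and hence so is $\phi(\epsilon_0)$. This proves the claim.

If $Z\ne\bigwedge^2U$, then $Z\subseteq U\wedge E$ for some $0\neq E\in U$. After a linear change of $f_{n-1},f_n,f_{n+1}$, we may assume $E=E_{n+1}$. This change does not affect $\cA$ or Lemma \ref{l:cone}. Then $\fb=z_{n+1}\Gamma+\fc$ works, with $\fb^2=0$.

If $Z=\bigwedge^2U$, let $\Gamma'$ be the divided power algebra on $T_{n-1},T_n,T_{n+1}$. By the definition of $\sigma$, all the representatives lie in $\fb=z_n\Gamma'+z_{n+1}\Gamma'+\fc$, and $\fb^2\subseteq z_nz_{n+1}\Gamma'$. Write $z_nz_{n+1}=\partial\eta$ with $\eta\in\cB^{s-1}$. For $i\ge n-1$ we have $z_i\eta=0$, since $s-1+s/2>s$. Hence $z_nz_{n+1}\gamma=\partial(\eta\gamma)\in\partial\fb$ for all $\gamma\in\Gamma'$.
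\end{proof}

\begin{theorem}\label{t:formula}
Assume the hypotheses of Lemma \ref{l:reg}, with $n\ge4$, and put $\theta=d+\ell-1$. Let $I$ range over the subsets of $\{q+1,\dots,n+1\}$, and let
\[
\mathcal I=\{I: w_I>\theta\ge w_{I\setminus\min I}\}.
\]
Then, with $\Hilb_{Q'}(z)=(1-z^2)^q/(1-z)^n$,
\begin{equation}\label{e:formula}
\frac1{\Po^R_\kk(t,u)}=(-t)^{1-\theta}\Hilb_R(-tu)+\Hilb_{Q'}(-tu)\,b(t,u),
\end{equation}
where
\[
b(t,u)=\prod_{i>q}\pi_i-(-t)^{1-\theta}\sum_{w_I\le\theta}(-1)^{|I|}(-tu)^{d_I}-\sum_{I\in\mathcal I}t^{|I|+2}u^{d_I}\prod_{q<i<\min I}\pi_i .
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{l:reg} and \ref{l:trunc}(2), $\cB$ has a quasi-isomorphic quotient $\bar\cB$ that vanishes in weights above $\theta$. Put $\fa=\Lambda^{>\theta}$. By Lemma \ref{l:cone}(1), there is a quasi-isomorphism of DG $\Lambda$-modules $(\Lambda/\fa)\oplus Y\to\bar\cB$, where $Y$ lies in weight $\theta$ and $\n Y=0$. Hence
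\[
\HH(\cA)\cong\HH((\Lambda/\fa)\T)\oplus(Y\otimes\Gamma).
\]
In positive degrees, the first summand has the basis
\begin{equation}\label{e:basis}
\sigma(E_IT^{(a)}),\qquad I\in\mathcal I,\quad a_i=0\text{ for }i<\min I .
\end{equation}
This is the description of Cartan homology of stable ideals due to Aramova, Herzog and Hibi \cite{AHH}; we recall the proof. These monomials are cycles modulo $\fa$. They span, since any cycle $\kappa$ is homologous to $\sigma\partial\kappa$. Suppose a linear combination $\kappa$ of them equals $\partial\kappa'+\epsilon$ with $\epsilon\in\fa\T$. Then $\kappa=\sigma\partial\kappa=\sigma\partial\epsilon$ lies in $\fa\T$ by \eqref{e:stable}, so $\kappa=0$.

Writing $\hh_Y$ for the bigraded Hilbert series of $Y$, we obtain
\begin{equation}\label{e:h}
\hh=1+\sum_{I\in\mathcal I}\frac{t^{|I|+1}u^{d_I}}{\prod_{i\ge\min I}\pi_i}+\frac{\hh_Y}{\prod_{i>q}\pi_i}.
\end{equation}
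The Euler characteristic of $\Tor^{Q'}(R,\kk)$ gives
\[
\hh_Y(-1,z)=\frac{\Hilb_R(z)}{\Hilb_{Q'}(z)}-\sum_{w_I\le\theta}(-1)^{|I|}z^{d_I}.
\]
Since $Y$ lies in weight $\theta$, we have $\hh_Y(t,u)=(-t)^{-\theta}\hh_Y(-1,-tu)$. Now substitute \eqref{e:h} into \eqref{e:golodR}.
\end{proof}

\begin{remark}\label{r:odd}
Let $e$ be odd and $d_1\ge3$, and suppose that no $I$ has $w_I=s$. This holds, for example, for equal odd degrees with $n$ even. Take $q=0$. Then $\Lambda^{>\theta}=\Lambda^{>s}$, and every $z_i$ kills $\cB^{\ge s-1}$. The argument above therefore gives \eqref{e:h}, now with
\[
\hh_Y=\Po^Q_R(t,u)-\sum_{w_I\le\theta}t^{|I|}u^{d_I}.
\]
So in this case $\Po^R_\kk$ and the Betti table of $R$ over $Q$ determine each other.
\end{remark}

We turn to $A$. The use of Poincar\'e duality here is modelled on \cite{AKM,RS}.

\begin{theorem}\label{t:A}
In Setting \ref{set}, let $n\ge4$ and $e\ge2$. Assume one of the following.
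\begin{enumerate}[\rm(I)]
\item $e$ is even, or $e$ is odd, $d_1=2$ and the forms are general.
\item $e$ is odd and $2w_n\le\ell$.
\end{enumerate}
Then there is a Golod homomorphism $P'\to A$ from a complete intersection, and Proposition \ref{p:golod} applies to $A$. If $d_n\le\ell+1$, one can take $P'=P$.
\end{theorem}
\begin{proof}
In case (I) choose $q$ as in Lemma \ref{l:reg}, and in case (II) take $q=0$. Let $P'$ be defined by those $f_i$ with $i\le n$ and $d_i\le\ell+1$. If there are only $q$ of them, add one form of $G_{\ell+1}\setminus J$. Such a form exists by Lemma \ref{l:socle} or Theorem \ref{t:level}. It is regular on $Q'$, since a general quadric is irreducible. We are now in situation (A) of \ref{tate}, with $r>q$. In case (II), $P'=P$.

By Lemma \ref{l:reg} and \eqref{e:ses}, the Gorenstein ring $A$ has finite projective dimension over $Q'$. Hence $\HH(\cB)=\Tor^{Q'}(A,\kk)$ is a Poincar\'e duality algebra \cite[Theorem 1.5]{BE}. Its top class has homological degree $n-q$ and weight $e-q$. Choose a bihomogeneous functional $\int$ on $\cB$ that kills boundaries and is nonzero on the top class. Define
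\[
\psi\colon\cB\to\Lambda^*,\qquad\psi(y)(E)=\textstyle\int y\,\phi(E).
\]
Grade $\Lambda^*$ so that $\psi$ preserves bidegrees. Then $E_I^*$ has weight $e-q-w_I$.

The DG $\Lambda$-module map $\psi$ is the composite of a quasi-isomorphism $\cB\to\cB^*$ with $\phi^*$. So its fiber $F=\cB\oplus\Lambda^*[-1]$ has homology dual to $\HH(\cone\phi)$. By Lemma \ref{l:cone}(1), $\HH(F)$ vanishes in weights above $\rho=e-q-\ell$. Here $\rho=\ell$ in case (I) and $\rho=\ell+1$ in case (II). Also $\psi(1)=0$, for otherwise $P'$ would be Artinian of socle degree $e$. Put
\[
\fb=\phi(\Lambda^{>\rho/2}\T)+\cB^{\ge\ell}\T,\qquad\fa=(\Lambda^*)^{\ge\rho}.
\]
By Lemma \ref{l:cone}(2), $\fb$ contains representatives of all classes in $\HH_{\ge1}(\cA)$. In case (II) this uses $\ell+1-w_n>\rho/2$. In that case we also have $\ell\ge2$ and $\Lambda^{>\rho/2}\subseteq\n^2$. In both cases, $\fb^2\subseteq\cB^{>\rho}\T$.

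We claim that $\psi(\fb^2)\subseteq\n\fa\T$. There are three kinds of products.
\begin{itemize}
\item A product of two elements in the image of $\phi$ is killed by $\psi$, since $\psi(1)=0$.
\item A mixed product maps into $\Lambda^{>\rho/2}(\Lambda^*)^{\ge\ell}\T$, which lies in $\n\fa\T$.
\item A product of two elements of $\cB^{\ge\ell}\T$ maps to terms $E_I^*$ of weight at least $2\ell$. Thus $I=\emptyset$ in case (I), and $w_I\le1$ in case (II). Choose $i\notin I$. Then $E_I^*=\pm E_iE_{I\cup i}^*$, and $E^*_{I\cup i}$ has weight at least $2\ell-w_i\ge\rho$.
\end{itemize}

Now let $y\in\fb^2$ be a cycle. Up to a shift, $\Lambda^*\cong\Lambda$. So \eqref{e:stable} gives $\psi(y)=\partial\zeta$ with $\zeta\in\fa\T$. Then $(y,\pm\zeta)$ is a cycle in $F^{>\rho}\T$. By Lemma \ref{l:trunc}(2), it bounds in $F^{\ge\rho}\T$. Projecting to $\cA$ gives $y\in\partial(\cB^{\ge\rho}\T)\subseteq\partial\fb$.
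\end{proof}

\begin{corollary}\label{c:A}
In case {\rm(I)} of Theorem \ref{t:A}, if $d_n\le\ell+1$, then
\[
tu^d\Bigl(\frac1{\Po^A_\kk}-\frac1{\Po^P_\kk}\Bigr)=\frac1{\Po^R_\kk}-\frac{1-t^2u^d}{\Po^P_\kk},\qquad\text{where }\ \Po^P_\kk=\frac{(1+tu)^n}{\pi_1\cdots\pi_n}.
\]
\end{corollary}
\begin{proof}
Let $\cA$ be the Tate complex of $R$. The map $\chi_{n+1}\colon\cA\to\cA$ is surjective, and its kernel computes $\Tor^P(R,\kk)$. By the description of $\HH(\cA)$ in the proof of Theorem \ref{t:formula}, the image of $\chi_{n+1}$ in homology is $\HH_{\ge1}(\cA)$. Hence
\[
\Po^P_R=1+tu^d+(1-t^2u^d)(\hh-1).
\]
By \eqref{e:ses}, we also have $\Po^P_R=1+tu^d\Po^P_A$. Combine these with \eqref{e:golodR} and with the Golod equality $\Po^P_\kk/\Po^A_\kk=1-t(\Po^P_A-1)$.
\end{proof}

\section{The rate of $R$ and $A$}

In this section we read the rate from the denominators, as in \cite{D+,LSV}, and then return to quadrics.

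\begin{theorem}\label{t:rate}
Let $n\ge4$ and let the forms be general. Then
\[
\rate(R)=\max\{d-1,(d+\ell)/2\}.
\]
If $\ell\ge2$, then $\rate(A)=\ell$.
\end{theorem}
\begin{proof}
Let $\varrho\ge1$ be the claimed value of $\rate(R)$. We have $\Tor_2^R(\kk,\kk)_d\ne0$. Also $L_{\ell+1}\ne0$, so Lemma \ref{l:cone}(3) and \eqref{e:golodR} give $\Tor_3^R(\kk,\kk)_{d+\ell+1}\ne0$. Hence $\rate(R)\ge\varrho$.

The pairs $(i,j)$ with $j-1\le\varrho(i-1)$ are closed under addition, and they include $(1,1)$ and all $(2,d_i)$. By \eqref{e:golodR}, it is enough to show that the \emph{excess} $j-1-\varrho i$ is at most $0$ whenever $\HH_i(\cA)_j\ne0$.

Recall that $\HH(\cA)$ is a subquotient of $\HH(\cB)\otimes\Gamma$. A factor $T_i$ changes the excess by $d_i-2\varrho\le1-\varrho\le0$. Classes in $\HH_0(\cB)$ and $\HH_1(\cB)$ have excess at most $0$. Since $\theta\le2\varrho-1$, a class of weight $\rho$ in $\HH_k(\cB)$ has excess at most
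\[
(\rho-\theta)-(k-2)(\varrho-1).
\]
If $e$ is even or $d_1=2$, then $\rho\le\theta$ by Lemma \ref{l:reg}, and we are done.

Otherwise, take $q=0$. Then $\rho\le\theta+1$ and $\varrho\ge2$. So positive excess can occur only in $\HH_2(\cA)\cong(L/\m L)(-d)$. For $e\geq3$, this space lies in degree $d+\ell+1\le2\varrho+1$ by Theorem \ref{t:level}. For $e=1$, it lies in degrees at most $d+2\le2d-1\le2\varrho+1$.

For $A$, Corollary \ref{c:gens} gives $\rate(A)\ge\ell$. Serre's inequality bounds $\Po^A_\kk$ coefficientwise by $(1+tu)^n/(1-t(\Po^Q_A-1))$. So it suffices to show that a class of weight $\rho$ in $\Tor_k^Q(A,\kk)$, with $k\ge1$, satisfies $\rho-1\le k(\ell-1)$.

For $k=1$ this is Corollary \ref{c:gens}. Since $\ell\ge2$, Lemma \ref{l:cone}(1) shows that weights $0$ and $1$ occur only for $k=0$ and $k=1$, respectively. By duality, $\rho\le e-2$ for $k\le n-2$, and $\rho\le e-1$ for $k=n-1$. Since $e\le2\ell+1$, the quantity $\rho-1$ is at most $2\ell-2$, $2\ell-1$ and $2\ell$ in the ranges $2\le k\le n-2$, $k=n-1$ and $k=n$. The required inequality follows from $n\ge4$ and $\ell\ge2$.
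\end{proof}

\begin{corollary}\label{c:quadrics}
For $n\geq4$ and general quadrics over any infinite field, all conclusions of \cite[Main Theorem]{D+} hold. In particular, $\Ext_A(\kk,\kk)$ is generated in degrees $1$ and $2$, and
\begin{align*}
\Po^R_\kk&=\frac{(-t)^\ell}{\Hilb_R(-tu)+(1-tu)^n((-t)^\ell-1)(1-t^2u^2)},\\
\Po^A_\kk&=\frac{(-t)^{\ell-1}}{\Hilb_A(-tu)+(1-tu)^n((-t)^{\ell-1}-1)}.
\end{align*}
\end{corollary}
\begin{proof}
Here $\theta=\ell+1$, and $\mathcal I$ consists of the sets of size $\ell+2$. Group the sets of size at least $\ell+2$ according to their $\ell+2$ largest elements. This gives
\[
b=(1-(-t)^{-\ell})(1-t^2u^2)^{n+1-q},
\]
which yields the first formula. The second follows from Corollary \ref{c:A} and \eqref{e:ses}. The statements on rationality, rate, socle and generators are special cases of the results above. The type of $R$ is read from its Hilbert function, which does not depend on $\kk$.

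If $\ell=1$, the second formula shows that $A$ is Koszul, so it has rate $1$ and its Yoneda algebra is generated in degree $1$. Let $\ell\ge2$. The space $\Tor^P(R,\kk)$ is a subquotient of $\HH(\cB)\otimes\Gamma$, so Lemma \ref{l:reg} gives $\reg_PR\le\ell+1$. By \eqref{e:ses}, $\reg_PA=\ell$. Now apply \cite[Proposition 7.5]{D+}, which holds over any field. It states that if $P$ is a quadratic complete intersection, $P\to A$ is surjective and is bijective in degrees at most $\ell$, and $\reg_PA=\ell\ge2$, then $\Ext_A(\kk,\kk)$ is generated in degrees $1$ and $2$.
\end{proof}

\section{Betti numbers over $Q$ when $n=4$}

For five general forms of degree $d$ in four variables, Migliore and Mir\'o-Roig \cite{MM} found the minimal resolution when $d$ is even or $d=3$. Levelness supplies the remaining degrees.

\begin{corollary}\label{c:four}
Let $R$ be defined by five general forms of odd degree $d\ge3$ in four variables. Put $s=5(d-1)/2$ and $a=(5d^2+3)/8$. The minimal free resolution of $R$ over $Q$ is
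\[
0\to Q(-s-4)^a\to
\begin{matrix}Q(-s-2)^{a+3}\\ \oplus\\ Q(-s-3)^{a+3}\end{matrix}\to
\begin{matrix}Q(-2d)^{10}\\ \oplus\\ Q(-s-1)^a\end{matrix}\to Q(-d)^5\to Q .
\]
In particular, consecutive terms have no common summand.
\end{corollary}
\begin{proof}
Take $q=0$. No $I$ has $w_I=s$, and $w_I<s$ exactly when $|I|\le2$. By Lemma \ref{l:cone}, $\Tor^Q(R,\kk)=\Lambda_{\le2}\oplus Y$, where $Y$ lies in weights $s-1$ and $s$ and in homological degrees $2,3,4$. Moreover, $Y_2\cong(L/\m L)(-d)$, and $Y_4$ is the socle of $R$, shifted by $4$. By Theorem \ref{t:level}, these lie in degrees $s+1$ and $s+4$.

Write $d=2k+1$, so that $\ell+1=3k$. Both $Y_2$ and $Y_4$ have dimension
\[
\dim L_{\ell+1}=\dim P_{3k}-\dim P_{3k-1}=\binom{3k+2}2-4\binom{k+1}2=a .
\]
Let $b$ and $c$ be the dimensions of $Y_3$ in degrees $s+2$ and $s+3$. The polynomial $\Po^Q_R(-1,z)$ and its derivative vanish at $z=1$. The first condition gives $b+c=2a+6$, and the second then gives $c=a+3$. The last assertion holds because $2d\le s+1$.
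\end{proof}

Together with Remark \ref{r:odd}, this also gives $\Po^R_\kk$ explicitly for these rings.

\section{Appendix}

The following criterion combines the construction of Golod and Gulliksen \cite{Gu} with the method of \cite[Section 5]{AKM}. The statement about modules is a graded case of a theorem of Avramov \cite{Av94}. We include a proof in the form needed above.

\begin{proposition}\label{p:golod}
Let $S$ and $\cA$ be as in \ref{tate}, and let $\hh$ be the bigraded Hilbert series of $\HH(\cA)$. Suppose that a bigraded subspace $\fb\subseteq\m\cA$ contains representatives of all classes in $\HH_{\ge1}(\cA)$, and that every cycle in $\fb^2$ lies in $\partial\fb$. Then
\[
\Delta=\prod_{i=1}^r(1-t^2u^{d_i})\cdot\bigl(1-t(\hh-1)\bigr)
\]
is a polynomial, and $\Po^S_\kk=(1+tu)^n/\Delta$. For every finitely generated graded $S$-module $M$, we have $\Delta\Po^S_M\in\mathbb Z[t,u^{\pm1}]$. If $f_1,\dots,f_r$ is a regular sequence, then $Q/(f_1,\dots,f_r)\to S$ is Golod.
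\end{proposition}
\begin{proof}
Let $V$ be $\HH_{\ge1}(\cA)$ with homological degrees raised by one, and fix a bihomogeneous basis of $V$. For each basis element $v$, choose a representing cycle $\nu(v)\in\fb$. Write $\bar a=(-1)^{|a|+1}a$. Inductively choose $\nu(v_1,\dots,v_k)\in\fb$ with
\[
\partial\nu(v_1,\dots,v_k)=\sum_{j=1}^{k-1}\overline{\nu(v_1,\dots,v_j)}\,\nu(v_{j+1},\dots,v_k).
\]
This is possible because the right side is a cycle in $\fb^2$.

As in \cite[Theorem 5.2.2]{Av98}, make $\mathcal G=\cA\otimes\bigoplus_{k\ge0}V^{\otimes k}$ a complex by setting
\[
\partial(a\otimes v_1\cdots v_k)=\partial a\otimes v_1\cdots v_k+(-1)^{|a|}\sum_{j=1}^ka\,\nu(v_1,\dots,v_j)\otimes v_{j+1}\cdots v_k .
\]
Then $\partial\mathcal G\subseteq\m\mathcal G$, and there is an exact sequence $0\to\cA\to\mathcal G\to\mathcal G\otimes V\to0$. Its connecting map sends $\HH_0(\mathcal G)\otimes V$ isomorphically onto $\HH_{\ge1}(\cA)$. Induction on $i$ gives $\HH_i(\mathcal G)=0$ for $i>0$. So $\mathcal G$ is the minimal resolution of $\kk$, and the formula for $\Po^S_\kk$ follows. If the forms are a regular sequence, then $\hh$ is the Poincar\'e series of $S$ over $Q/(f_1,\dots,f_r)$, and the formula is the Golod equality.

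Let $N$ and $N'$ be the kernel and image of $\HH(M\otimes\cA)\to\Tor^S(M,\kk)$, with bigraded Hilbert series $\hh_N$ and $\hh_{N'}$. Tensoring the exact sequence with $M$ and taking homology gives
\[
\Po^S_M\cdot\bigl(1-t(\hh-1)\bigr)=\hh_{N'}-t\,\hh_N .
\]
Each $\chi_i\colon\cA\to\cA$ extends to an $S$-linear chain map $\mathcal G\to\mathcal G$ of degree $-2$. Indeed, $\mathcal G/\cA$ is a complex of free modules, and the obstruction at each basis element is a cycle in $\m\mathcal G$, hence a boundary. Therefore $N$ is stable under the $\chi_i$.

Since $M$ has finite length, the graded dual of $M\otimes\cA$ is finitely generated over $\kk[\chi_1,\dots,\chi_r]$. So are the duals of $\HH(M\otimes\cA)$, $N$ and $N'$. Their Hilbert series thus become Laurent polynomials after multiplication by $\prod_i(1-t^2u^{d_i})$. This proves the claim about $\Po^S_M$. Taking $M=S$ shows that $\Delta$ is a polynomial.
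\end{proof}

\end{document}
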